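\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{cite,microtype}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newcommand{\ind}{\operatorname{ind}}

\title{Monotone Lower Bounds for Context-Free Reachability and Automata Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study monotone Boolean circuits for two problems: whether an edge-labeled graph on $n$ vertices has a walk between two given vertices that spells a word of a fixed context-free language, and whether $k$ nondeterministic finite automata with $n$ states accept a common word. Unrolling the usual fixed-point computations gives circuits of size $O(n^5)$ and $O(n^{2k+1})$ respectively. We prove that both exponents are optimal. The first lower bound holds for balanced strings of two kinds of brackets and for marked palindromes. The second holds for every fixed $k\ge2$ over a binary alphabet. It follows that five is also the optimal worst-case exponent for provenance circuits of chain Datalog programs over absorptive semirings, and for $(\min,+)$-circuits that compute shortest paths under a context-free constraint.
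\end{abstract}

\section{Introduction}

In the \emph{context-free reachability} problem for a fixed language $\mathcal L$, the input is a directed graph with labeled edges, and the task is to decide whether some walk between two designated vertices spells a word of $\mathcal L$. This is the evaluation problem for chain Datalog queries~\cite{Yan-90}, and it underlies many forms of program analysis~\cite{Rep-98}. Its best-known case is \emph{Dyck reachability}, where $\mathcal L$ consists of the balanced strings of two kinds of brackets. A closely related problem is \emph{automata intersection}, which asks whether $k$ given nondeterministic finite automata accept a common word.

Both problems are monotone: adding an edge or a transition cannot destroy a solution. They can therefore be solved by \emph{monotone circuits}, acyclic networks of two-input AND and OR gates with one variable for each possible labeled edge or transition. We allow the constants $0$ and $1$, and measure size by the number of gates. Replacing the two operations by those of another semiring gives other familiar models. Over the $(\min,+)$ semiring, a circuit is a dynamic program for shortest paths that performs its operations in a fixed order. In databases, semiring circuits are used to store the \emph{provenance} of a query answer, a record of the ways in which it can be derived~\cite{DeuMilRoy-14}.

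Fan, Koutris, and Roy~\cite{FanKouRoy-25} ask for the optimal size and depth of provenance circuits for Datalog programs, with context-free reachability as one of their main cases. They prove strong lower bounds on depth and on formula size, but leave a polynomial gap for circuit size. Here we determine the worst-case exponent of circuit size for context-free reachability, and for automata intersection as well.

\subsection{Known Upper Bounds}

Given a grammar in Chomsky normal form and a graph on $n$ vertices, there are $O(n^2)$ facts of the form ``nonterminal $X$ derives the label of a walk from $u$ to $v$''. One round of applying all grammar rules to all triples of vertices takes $O(n^3)$ operations. A derivation never needs to repeat a fact along a root-to-leaf path, so $O(n^2)$ rounds are enough, and the resulting circuit has size $O(n^5)$. The same construction works over every \emph{absorptive} semiring, a commutative semiring in which $1\oplus x=1$ for all $x$~\cite{DeuMilRoy-14,FanKouRoy-25}. In particular, it solves the context-free constrained shortest path problem of Barrett, Jacob, and Marathe~\cite{BarJacMar-00} for non-negative weights.

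For $k$ automata with $n$ states over a fixed alphabet, one can keep a table of the $k$-tuples of states that have been reached by a common word. Advancing this table by one letter, one automaton at a time, takes $O(n^{k+1})$ operations; compare the sparse product constructions of Chistikov and Rino~\cite{ChiRin-26}. Repeating this for $n^k$ rounds gives a monotone circuit of size $O(n^{2k+1})$.

Ordinary algorithms do much better, taking time $O(n^3)$ and $O(n^{k+1})$, because they keep a list of newly discovered facts and process each fact once. Circuits can sometimes avoid the repeated rounds too. Two automata over a one-letter alphabet may have a shortest common word of length $\Omega(n^2)$, yet repeatedly squaring their transition matrices gives a monotone circuit of size $O(n^3\log n)$. A lower bound must exclude all shortcuts of this kind.

\subsection{New Lower Bounds}

For every constant $\varepsilon>0$, we prove the following.
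\begin{itemize}
\item For each fixed $k\ge2$, monotone circuits for the intersection of $k$ automata with $n$ states over a binary alphabet have size $\Omega(n^{2k+1-\varepsilon})$.
\item Monotone circuits for Dyck reachability on $n$ vertices have size $\Omega(n^{5-\varepsilon})$. The same holds for the linear grammar $S\to 0S0\mid 1S1\mid\#$.
\item For these two languages, the $\Omega(n^{5-\varepsilon})$ bound applies to provenance circuits over every nontrivial absorptive semiring, and to $(\min,+)$-circuits for constrained shortest paths.
\end{itemize}
These bounds are unconditional and place no restriction on circuit depth. We know of no earlier lower bound on circuit size with an exponent above $3$ for context-free reachability, or above $k+1$ for automata intersection.

\subsection{Related Work}

Our problems and methods have several antecedents.
\begin{itemize}
\item The usual evidence for the hardness of these problems comes from reductions. Boolean matrix multiplication gives a conditional cubic bound for combinatorial algorithms for Dyck reachability~\cite{ChaChoPav-18}, and $(k+1)$-clique detection reduces to the intersection of $k$ automata~\cite{ChiRin-26}. Fixed-size cliques have nearly tight monotone lower bounds~\cite{Raz-85,AloBop-87}, but transferring the bound for $(k+1)$-cliques can give an exponent of at most $k+1$.
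\item Eppstein~\cite{Epp-23} proved that a fixed sequence of edge relaxations needs length $\Omega(n^3)$ to find shortest paths in a complete graph, and Hu and Kozma~\cite{HuKoz-24} found the optimal constant for deterministic sequences. We use the idea of Eppstein's randomized bound: along a random path, a fixed sequence must wait a long time for each next piece of the path. His proof exposes new random vertices at each step. Our walks have length nearly $n^k$ and revisit each state many times, and our steps may join parts of the walk far from its start. \Cref{sec:schedules} deals with these two difficulties.
\item We pass from circuits to sequences of local steps by the approximation method of Razborov~\cite{Raz-85}, using the sunflower lemma of Erd\H{o}s and Rado~\cite{ErdRad-60} as in the exposition of Boppana and Sipser~\cite{BopSip-90}. The principle that small monotone circuits yield proofs of small width also underlies lifting theorems~\cite{GarGooKam-20,LovMekMer-22}, which have been used to trade circuit size against depth~\cite{RezFleJan-24,GooMayRis-24}. Our instances do have narrow proofs, and our bound comes from the order in which a single circuit must present the steps of all of them.
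\item The extension property in \cref{lem:extend} is of the kind used for existential pebble games in the study of Datalog~\cite{KolVar-95}. The use of cycles of coprime lengths to force long common words is folklore.
\end{itemize}

\section{Accepted and Rejected Inputs}
\label{sec:inputs}

Most of our work concerns automata over a slowly growing alphabet. Fix integers $k\ge2$ and $m\ge2$, and define the constants
\[
w=(2k+1)m+k,\qquad K=2w+1,\qquad T=4^w.
\]
Let $h$ be a sufficiently large power of two, and let $\ell=h^m$. Until \cref{sec:fixed}, asymptotic notation refers to $h\to\infty$, with constants that depend only on $k$ and $m$. We write $[r]$ for $\{1,\dots,r\}$.

The automata have disjoint state sets $Q_1,\dots,Q_k$ of size $h^{m+1}$, and a common alphabet of size $h$. We refer to states and letters together as \emph{items}. Automaton $j$ has one initial state $q_j$. The only accepting state of the first automaton is a state $q_1'\ne q_1$, and for $j\ge2$ the only accepting state is $q_j$ itself. Let $U_0=\{q_1',q_1,\dots,q_k\}$. An \emph{input} specifies which transitions are present.

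\subsection{Cycles}

In our accepted inputs, each automaton is a single cycle. We need cycle lengths for which a walk cannot return too soon to the vicinity of its starting point in several cycles at once.

\begin{lemma}
\label{lem:primes}
There are distinct primes $a_1,\dots,a_k\in[\ell,2\ell]$ with the following property. Let $I\subseteq[k]$ be nonempty, and let $t$ be an integer with $|t|\le\ell^{|I|}/h^{k+1}$ that is within $2h$ of a multiple of $a_j$ for every $j\in I$. Then $|t|\le2h$.
\end{lemma}

\begin{proof}
Choose the $a_j$ independently and uniformly from the $\Omega(\ell/\log\ell)$ primes in this range. They are distinct with probability $1-o(1)$. Fix $I$ and $t$ with $2h<|t|\le\ell^{|I|}/h^{k+1}$. Each integer within $2h$ of $t$ is nonzero and has absolute value at most $\ell^k$, so it has at most $k$ prime factors in the range. The probability that $t$ violates the lemma for $I$ is therefore $O\bigl((h\log\ell/\ell)^{|I|}\bigr)$. The sum over all $I$ and $t$ is $O((\log\ell)^k/h)=o(1)$.
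\end{proof}

Fix these primes, and let $N=Ka_1\cdots a_k=\Theta(\ell^k)$. Let $U\supseteq U_0$ be a set consisting of $a_jK$ states from each $Q_j$, together with $K$ distinct letters $c_p$ indexed by $p\in\mathbb Z_K$. The choice of $U$ will be made in \cref{sec:circuits}, and until then it is arbitrary.

A \emph{placement} consists of a bijection $\ind\colon U\cap Q_j\to\mathbb Z_{a_jK}$ for each $j$. The \emph{phase} of a state is its index modulo $K$. A placement determines a \emph{cyclic input}, whose only transitions go from the state of index $i$ to the state of index $i+1$ in each automaton, on the letter $c_{i\bmod K}$. Thus every cycle spells a power of the word $c_0\cdots c_{K-1}$. Informally, repeated squaring fails for these inputs because there are too many possibilities for this word.

A \emph{cell} is a tuple $(x_1,\dots,x_k)$ with $x_j\in U\cap Q_j$. It is a \emph{cell of} a set $W$ if all of its states belong to $W$. The \emph{initial cell} is $(q_1,\dots,q_k)$ and the \emph{final cell} is $(q_1',q_2,\dots,q_k)$. Given a placement, each cell has a unique \emph{position} $t\in\mathbb Z_N$ and unique \emph{offsets} $d_1=0$ and $d_2,\dots,d_k\in\{-w,\dots,w\}$ such that
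\begin{equation}
\label{eq:position}
\ind(x_j)\equiv t+d_j\pmod{a_jK}\qquad\text{for all $j$}.
\end{equation}
Indeed, the phases determine the offsets, and the Chinese remainder theorem then determines $t$. There are $K^{k-1}$ cells at each position. Reading one letter takes the cell with zero offsets at position $t$ to the one at position $t+1$. In particular, if all states of $U_0$ have the same phase, the automata of the cyclic input accept a common word.

\subsection{Colorings}

A \emph{coloring} $z$ of a set of items assigns a subset $z(x)\subseteq[T]$ to each of its states and a permutation $z(c)$ of $[T]$ to each of its letters. A coloring of all the items determines an input, in which there is a transition from $x$ to a state $y$ of the same automaton on letter $c$ exactly when $z(c)$ maps $z(x)$ onto $z(y)$.

Call a coloring of a superset of $U_0$ \emph{balanced} if
\[
|z(q_1)\cap z(q_2)\cap\dots\cap z(q_k)|=|z(q_1')\cap z(q_2)\cap\dots\cap z(q_k)|.
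\]
When all automata read the same letter, the same permutation acts on the colors of all their current states, and the size of the intersection does not change. Hence the automata determined by an unbalanced coloring have no common word. These are our rejected inputs.

We next show that a small part of a cyclic input can be colored with considerable freedom. Fix a placement and a set $W\subseteq U$ of at most $w$ items. Join phase $p$ to phase $p+1$ whenever $c_p\in W$. Because $w<K$, this divides the phases into paths, which we call \emph{arcs}. If a state $x\in W$ has phase $p+e$ in an arc that begins at $p$, where $0\le e\le w$, write $e(x)=e$ and define its \emph{transported color} to be
\[
\tilde z(x)=\bigl(z(c_{p+e-1})\circ\dots\circ z(c_p)\bigr)^{-1}\bigl(z(x)\bigr).
\]
Two states of $W$ belong to the same \emph{strand} if they are in the same automaton and have the same value of $\ind(x)-e(x)$. Each strand lies within one arc.

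A \emph{valuation} on $W$ is a function $\varphi$ from the cells of $W$ to $\{0,1\}$. It is \emph{smooth} if it gives equal values to any two cells whose positions are within distance $w$.

\begin{definition}
\label{def:realize}
A coloring $z$ of $W$ \emph{realizes} a valuation $\varphi$ if the following hold.
\begin{enumerate}
\item States in the same strand have the same transported color.
\item Whenever $x_1,\dots,x_r$ belong to $r\ge1$ different strands of one arc, the size of $\tilde z(x_1)\cap\dots\cap\tilde z(x_r)$ is $T/2^r+\varphi(\mathbf x)$ if these states form a cell $\mathbf x$, and is $T/2^r$ otherwise.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:extend}
Let $W'\subseteq W\subseteq U$ with $|W|\le w$, let $\varphi$ be a smooth valuation on $W$, and let $\varphi'$ be its restriction to $W'$. Then some coloring of $W$ realizes $\varphi$. Moreover, the restrictions to $W'$ of the colorings that realize $\varphi$ are exactly the colorings that realize $\varphi'$.
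\end{lemma}

\begin{proof}
For existence, color every letter with the identity and treat each arc separately. For a set $S$ of strands of the arc, define $\epsilon(S)$ as follows. If $S$ consists of one strand from each automaton, let $\epsilon(S)$ be the value of $\varphi$ on a cell drawn from those strands. Otherwise let $\epsilon(S)=0$. The choice of cell does not matter. Its offsets are $d_j=e(x_j)-e(x_1)$, so by \eqref{eq:position} the strands determine $t-e(x_1)$. Any two choices thus have positions within distance $w$, and $\varphi$ is smooth.

If the arc has $\nu\le w$ strands, the integers
\[
n_S=\sum_{S'\supseteq S}(-1)^{|S'\setminus S|}\bigl(T2^{-|S'|}+\epsilon(S')\bigr)
\]
satisfy $n_S\ge T2^{-\nu}-2^\nu\ge0$. By inclusion--exclusion, $\sum_{S\supseteq S_0}n_S=T2^{-|S_0|}+\epsilon(S_0)$ for every $S_0$, and in particular the $n_S$ sum to $T$. Partition $[T]$ into parts of these sizes, and color each state with the union of the parts for which $S$ contains its strand. This coloring realizes $\varphi$.

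Next, each arc of $W'$ lies within an arc of $W$. Two states in the smaller arc share a strand of $W'$ exactly when they share a strand of $W$. Their transported colors with respect to $W'$ and to $W$ differ by a permutation that is common to the whole smaller arc. Therefore the restriction of a coloring that realizes $\varphi$ realizes $\varphi'$.

For the converse, we may \emph{relabel} a coloring by choosing a permutation $\pi_p$ of $[T]$ for each phase, applying $\pi_p$ to the colors of the states of phase $p$, and replacing $z(c_p)$ by $\pi_{p+1}\circ z(c_p)\circ\pi_p^{-1}$. This is a group action. It applies a single permutation to all transported colors in an arc, so it preserves realization.

Any two colorings of $W'$ that realize $\varphi'$ differ by a relabeling. To see this, first relabel each so that all of its letters have the identity as their color, as is possible because arcs are paths. In each arc, the two families of strand colors now have the same intersection sizes, and hence corresponding regions of their Venn diagrams have equal sizes. A single permutation, used at every phase of the arc, takes one family to the other.

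Now let $z'$ realize $\varphi'$, and take any $z$ that realizes $\varphi$. Some relabeling takes the restriction of $z$ to $z'$. Applying it to all of $z$ gives an extension of $z'$ that realizes $\varphi$.
\end{proof}

\section{Lower Bound for Non-Adaptive Schedules}
\label{sec:schedules}

A \emph{schedule} is a sequence of subsets of $U$, called \emph{steps}, each of size at most $w$. It is chosen without knowledge of the placement. We think of a step as examining its cells and deducing that some of them must have equal values. The following process gives a generous account of what can be deduced.

Regard $\mathbb Z_N$ as a circle. For each multiple $g$ of $3K$ with $0\le g\le N-3K$, put a \emph{barrier}, also called $g$, between positions $g-1$ and $g$. Its \emph{zone} consists of the positions $g-2w,\dots,g+2w-1$. Different barriers have disjoint zones. Initially all barriers are standing, and at any time the standing barriers divide the circle into \emph{segments}. We say that a cell lies in a zone or segment if its position does. A step \emph{straddles} $g$ if it has a cell in each half of the zone of $g$.

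To perform a step $W$, repeat the following for as long as possible, breaking ties by any fixed rule. Find a standing barrier $g$ such that $W$ straddles $g$, and such that $W$ also has a cell that is outside the zone of $g$ but in a segment adjacent to $g$. Call this cell the \emph{anchor} of $g$, and let $g$ fall.

Two cells are \emph{linked} if they lie in the same segment, or in the zone of the same standing barrier.

\begin{lemma}
\label{lem:linked}
Cells whose positions are within distance $w$ are always linked. Linked cells remain linked at all later times. Immediately after a step $W$, linking is an equivalence relation on the cells of $W$.
\end{lemma}

\begin{proof}
If a standing barrier separates two positions within distance $w$, both are in its zone. When a barrier falls, segments can only merge, and its whole zone lies in one segment afterwards. This proves the first two claims.

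For the third, suppose that $W$ straddles a barrier $g$ that is still standing after the step. Then all cells of $W$ in the segments adjacent to $g$ lie in its zone. They are linked to each other and to no other cells of $W$. The cells that belong to no such group are linked exactly when they share a segment.
\end{proof}

For the rest of this section, fix a schedule of length
\[
M\le\ell^{2k+1}/h^{k+5},
\]
and choose the placement uniformly at random. We will show that few barriers fall.

When $g$ falls, measure the position of its anchor along the adjacent segment, writing it as $g+\delta$ for an integer $\delta$ with $|\delta|\le N$. Then $\delta\ge2w$ or $\delta<-2w$, and every barrier strictly between $g$ and $g+\delta$ has already fallen. We call the fall \emph{short} if $|\delta|<4h$. Otherwise its \emph{scale} is the number $D\in\{4h,8h,16h,\dots\}$ for which $D\le|\delta|<2D$. We consider only scales $D\le N$, of which there are $O(\log h)$.

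A \emph{slot} is a pair $(j,i)$ with $j\in[k]$ and $i\in\mathbb Z_{a_jK}$; the placement puts one state into each slot. A tuple of slots, one from each automaton, has a position and offsets given by \eqref{eq:position}, independently of the placement. All of our probability estimates use the following fact: for any $r=O(1)$ distinct slots, the probability that they hold $r$ prescribed states is at most $\ell^{-r}$.

A slot $(j,i)$ is \emph{near} $g$ if $i$ is within $3w$ of $g$ modulo $a_jK$. There are $O(1)$ such slots. A step that straddles $g$ contains the states in $k+1$ distinct slots near $g$: all the states of one straddling cell, and the first state of the other.

\begin{lemma}
\label{lem:short}
With probability $1-o(1)$, there are at most $N/h$ short falls.
\end{lemma}

\begin{proof}
Consider a short fall of $g$. The anchor and the straddling cell on the opposite side of $g$ have positions that differ by more than $2w$ and by $O(h)$. By \eqref{eq:position} they use different slots in every automaton. The other straddling cell has a third position, so its slot in the first automaton differs from both of theirs. Thus the step contains the states in $2k+1$ distinct slots. For a given $g$ there are $O(h)$ choices for these slots, $M$ choices of step, and $O(1)$ ways to choose the states from that step. The expected number of short falls is $O(NhM/\ell^{2k+1})=O(N/h^{k+4})$, and Markov's inequality applies.
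\end{proof}

For the other falls, divide the positions $0,\dots,N-1$ into \emph{windows} of $h$ consecutive positions, the last possibly shorter. No slot is near two barriers of the same window, because they are more than $6w$ and less than $h$ apart. A \emph{run} in a sequence is a set of consecutive members of it. Set
\[
\theta=\ell^{k+1}/h^{k+4},\qquad s=(4k+1)m+1.
\]
The next two lemmas limit the progress that a run of steps can make in a window. They hold simultaneously for all windows and all runs, so the dependence between different windows will not matter. The first handles steps that keep using the same anchor.

\begin{lemma}
\label{lem:same}
With probability $1-o(1)$, the following holds for every cell $\mathbf x$ and every window. In the subsequence of steps that contain $\mathbf x$, every run of at most $\theta$ steps straddles fewer than $s$ barriers of the window in total.
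\end{lemma}

\begin{proof}
The subsequence does not depend on the placement. It suffices to consider the longest permitted run beginning at each step, so there are $O(\ell^kNM)=O(\ell^{4k+1})$ choices of cell, window, and run. For each of them, there are $O((h\theta)^s)$ ways to choose $s$ barriers and, for each barrier, a step, $k+1$ slots near the barrier, and states of the step to fill those slots. The slots are all distinct. The failure probability is therefore
\[
O\bigl(\ell^{4k+1}(h\theta/\ell^{k+1})^s\bigr)=O(\ell^{4k+1}h^{-s})=o(1).
\]
\end{proof}

When the anchor keeps changing, the schedule must also guess anchors that are close to the window. To quantify this, fix a scale $D$, a window, and a run of at most $\theta N/D$ steps of the whole schedule. A \emph{record} is a tuple $(g,W,V,u)$ in which $g$ is a barrier of the window, $W$ is a step of the run, $V$ is a set of $k+1$ slots near $g$, and $u=(u_1,\dots,u_k)$ is a tuple of slots, one from each automaton, with position $g+\delta$ for some $|\delta|<2D$. The record \emph{occurs} if the states in all the slots of $V$ and $u$ belong to $W$.

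\begin{definition}
Given a record and a set $E$ of slots, let $I$ be the set of $j\in[k]$ for which $u_j$ belongs to $E$ or is near $g$. The record is \emph{fresh} for $E$ if no slot of $E$ is near $g$ and
\begin{equation}
\label{eq:fresh}
D\ge\ell^{|I|}/h^{k+2}.
\end{equation}
A \emph{witness} is a sequence of $s$ records that all occur, each of them fresh for the set of slots used by the earlier ones.
\end{definition}

\begin{lemma}
\label{lem:witness}
With probability $1-o(1)$, there is no witness for any scale $D$, window, and run of at most $\theta N/D$ steps.
\end{lemma}

\begin{proof}
Fix the scale, window, and run. Freshness does not depend on the placement. We take a union bound over sequences of fresh records, specifying also, for each slot at its first use, which state of that record's step fills it. Each slot contributes a factor of $1/\ell$ to the probability.

Suppose that the earlier records have been chosen. There are at most $h$ choices for $g$ and $\theta N/D$ choices for $W$. There are $O(1)$ choices for $V$, for $I$, for the slots $u_j$ with $j\in I$, and for the offsets of $u$. These choices determine $\delta$ modulo $\prod_{j\in I}a_j\ge\ell^{|I|}$. By \eqref{eq:fresh}, the number of remaining choices for $u$ is at most
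\[
4D/\ell^{|I|}+1=O\bigl(h^{k+2}D/\ell^{|I|}\bigr).
\]
The slots of $V$ and the slots $u_j$ with $j\notin I$ are distinct and previously unused, so the record has at least $2k+1-|I|$ new slots. There are $O(1)$ ways to fill its new slots from $W$. The record therefore multiplies the union bound by
\[
O\left(h\cdot\frac{\theta N}{D}\cdot\frac{h^{k+2}D}{\ell^{|I|}}\cdot\frac{1}{\ell^{2k+1-|I|}}\right)
=O\left(\frac{h^{k+3}\theta}{\ell^{k+1}}\right)=O(1/h).
\]
Hence a witness exists with probability $O(h^{-s})$. As before we need only consider the longest permitted run from each starting step, so there are $O(NM\log h)=O(\ell^{4k+1})$ choices of scale, window, and run. The total probability is $o(1)$.
\end{proof}

Our choice of primes ensures that these two lemmas cover all possibilities.

\begin{lemma}
\label{lem:box}
Suppose that the conclusions of \cref{lem:same,lem:witness} hold. Consider a scale $D$, a window, and a run of at most $\theta N/D$ steps, at most $\theta$ of which have a cell within distance $2D$ of the window. Then only $O(1)$ barriers of the window fall at scale $D$ during the run.
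\end{lemma}

\begin{proof}
Each such fall gives a record that occurs, with $u$ being the slots of its anchor. Every anchor is within distance $2D$ of the window, so it belongs to at most $\theta$ steps of the run. By \cref{lem:same}, each cell is the anchor of fewer than $s$ of these falls.

We claim that, for any set $E$ of at most $s(2k+1)$ slots, only $O(1)$ of these records are not fresh for $E$. The lemma follows, since with more records than this we could choose a witness greedily.

At most $|E|$ of the barriers have a slot of $E$ near them. It remains to count the records that violate \eqref{eq:fresh}. For each of them $I$ is nonempty and
\begin{equation}
\label{eq:small}
5D<\ell^{|I|}/h^{k+1}.
\end{equation}
If $u_j$ is near $g$, then \eqref{eq:position} shows that $\delta$ is within $4w$ of a multiple of $a_j$. If this were true for all $j\in I$, then \eqref{eq:small} and \cref{lem:primes} would give $|\delta|\le2h$, whereas $|\delta|\ge D\ge4h$. So at least one $u_j$ belongs to $E$.

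Group these records according to $I$, the set of $j$ with $u_j\in E$, and the values of those $u_j$. There are $O(1)$ groups. Take two records in one group, with anchors at positions $t=g+\delta$ and $t'=g'+\delta'$, regarded as integers. When $u_j=u'_j\in E$, the difference $t-t'$ is within $2w$ of a multiple of $a_j$. For the other $j\in I$, it is within $|g-g'|+8w\le2h$ of a multiple of $a_j$. Also $|t-t'|\le h+4D\le5D$. By \eqref{eq:small} and \cref{lem:primes}, $|t-t'|\le2h$. Using any $j$ with $u_j\in E$, and the inequality $a_j>2h+2w$, we get $|t-t'|\le2w$.

Each group thus has only $O(1)$ distinct anchors, and each anchor appears in fewer than $s$ records. This proves the claim.
\end{proof}

\begin{theorem}
\label{thm:schedule}
For every schedule of length at most $\ell^{2k+1}/h^{k+5}$, there is a placement for which all states of $U_0$ have the same phase, and the initial and final cells never become linked.
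\end{theorem}

\begin{proof}
Suppose that the conclusions of \cref{lem:short,lem:same,lem:witness} hold. We first count the falls at one scale $D$. Divide the positions into $O(N/D)$ \emph{blocks} of length $D$, the last possibly shorter, each a union of windows. For a block $J$, call a step \emph{relevant} if it has a cell within distance $2D$ of $J$, and let $M_J$ be the number of relevant steps. A step has $O(1)$ cells, and so is relevant to $O(1)$ blocks. Hence $\sum_JM_J=O(M)$.

For each $J$, greedily cut the schedule into runs of at most $\theta N/D$ steps, at most $\theta$ of which are relevant. Every run except the last reaches one of these two limits. The number of runs, summed over all blocks, is at most
\[
\sum_J\left(1+\frac{M}{\lfloor\theta N/D\rfloor}+\frac{M_J}{\theta}\right)
=O\left(\frac ND+\frac M\theta\right)=O(N/h).
\]

Suppose that barriers $g<g'$ of $J$ both fall at scale $D$, with $\delta,\delta'<0$. Since $g'-g<D\le|\delta'|$, the barrier $g$ lies strictly between $g'$ and its anchor, so $g$ falls first. Thus the falls in $J$ with negative $\delta$ take place from left to right. In the same way, those with positive $\delta$ take place from right to left. Assign to each fall the pair consisting of its window and its run. For either sign, both members of the pair change monotonically over time, so the number of distinct pairs is at most the number of windows of $J$ plus the number of its runs. By \cref{lem:box}, each pair accounts for $O(1)$ falls.

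There are therefore $O(N/h)$ falls at each scale. Including the short falls, we conclude that with probability $1-o(1)$ only $O(N\log h/h)=o(N)$ barriers fall.

The states of $U_0$ all have the same phase with probability $(1-o(1))K^{-k}$. Condition on this event and on the indices of $q_1,\dots,q_k$, and let $t$ be the position of the initial cell. The position of the final cell is uniform among the points $t+iN/a_1$ with $1\le i<a_1$. With probability $\tfrac12-o(1)$, it is at least $N/4$ from $t$ in both directions around the circle.

These two events together have probability bounded away from zero, so some placement satisfies both and has only $o(N)$ falls. Each of the two parts of the circle between the initial and final cells has $\Omega(N)$ barriers, and so keeps a standing barrier. The two cells are never in the same segment, and they are too far apart to share a zone.
\end{proof}

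\section{Circuit Lower Bound for Large Alphabets}
\label{sec:circuits}

We now extract a schedule from a circuit. Throughout this section, suppose that a monotone circuit with
\[
L\le\ell^{2k+1}/h^{k+6}
\]
gates solves the intersection problem of \cref{sec:inputs}. We approximate its behavior on the inputs determined by colorings.

A \emph{term} is a pair $(W,F)$, where the \emph{support} $W$ is a set of at most $w$ items containing $U_0$, and $F$ is a set of colorings of $W$. A coloring of all items \emph{satisfies} the term if its restriction to $W$ belongs to $F$. Let $\eta=(T!)^{-w}$. A support has at most $1/\eta$ colorings, and hence at most $\kappa=2^{1/\eta}$ terms. Both numbers are constants. Let $\lambda=\lceil\log^2h\rceil$.

\begin{definition}
Suppose that a family contains $\lambda$ distinct terms $(W_i,F_i)$, that every two of their supports have the same intersection $C$, and that every $F_i$ has the same set $F$ of restrictions to $C$. To \emph{pluck} these terms is to replace them by the single term $(C,F)$.
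\end{definition}

The sunflower lemma~\cite{ErdRad-60,BopSip-90} states that among more than $w!(r-1)^w$ distinct sets of size at most $w$, there are $r$ whose pairwise intersections are all equal. Let
\[
B=\kappa\,w!\,(\kappa\lambda)^w=(\log h)^{O(1)}.
\]
In a family of more than $B$ terms, there are therefore $\kappa\lambda$ terms whose supports are distinct and have equal pairwise intersections. By the pigeonhole principle, $\lambda$ of them can be plucked.

We assign a family of at most $B$ terms to each node of the circuit, in topological order.
\begin{itemize}
\item The variable for a transition from $x$ to $y$ on letter $c$ gets one term. Its support is $U_0\cup\{x,c,y\}$, and its colorings are those for which $z(c)$ maps $z(x)$ onto $z(y)$. The constant $0$ gets no terms, and the constant $1$ gets the term consisting of all colorings of $U_0$.
\item For an OR gate, take the union of the families of its two inputs.
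\item For an AND gate, consider each pair of terms $(W_1,F_1)$ and $(W_2,F_2)$, one from each input. If $|W_1\cup W_2|>w$, omit the pair and call $W_1\cup W_2$ a \emph{discarded set}. Otherwise include the term on $W_1\cup W_2$ whose colorings are those that restrict to members of both $F_1$ and $F_2$.
\end{itemize}
At each gate we then pluck until at most $B$ terms remain. A gate has at most $B^2$ discarded sets and at most $B^2$ pluckings. This construction does not depend on $U$ or on a placement.

\begin{lemma}
\label{lem:balanced}
If $(W,F)$ is a term of the output node, every coloring in $F$ is balanced.
\end{lemma}

\begin{proof}
Color all items independently and uniformly. Say that a plucking \emph{errs} if the coloring satisfies its new term $(C,F)$ but none of the terms it replaces. Condition on any coloring of $C$ that belongs to $F$. It has an extension in each $F_i$, and the sets $W_i\setminus C$ are disjoint, so the replaced terms are satisfied independently, each with probability at least $\eta$. The probability that any plucking errs is thus at most $LB^2(1-\eta)^\lambda$, which is less than $\eta$ for large $h$.

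If no plucking errs, induction on the nodes shows that every node with a satisfied term has value $1$ on the input determined by the coloring. Any given member of $F$ appears on $W$ with probability at least $\eta$, so it extends to a coloring for which no plucking errs. The circuit accepts the corresponding input. This is possible only if the coloring is balanced.
\end{proof}

\begin{lemma}
\label{lem:avoid}
The set $U$ can be chosen so that it contains no discarded set.
\end{lemma}

\begin{proof}
Choose its letters, and its states outside $U_0$, uniformly at random in the required numbers. It takes at most a $2K/h$ fraction of the available items of each kind. A discarded set has at least $w-k=(2k+1)m$ items outside $U_0$, so it is contained in $U$ with probability at most $(2K/h)^{(2k+1)m}=O(\ell^{-(2k+1)})$. There are at most $LB^2=o(\ell^{2k+1})$ discarded sets.
\end{proof}

\begin{theorem}
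\label{thm:large}
For fixed $k,m\ge2$ and every sufficiently large power of two $h$, any monotone circuit for the intersection problem of \cref{sec:inputs} has more than $h^{(2k+1)m-k-6}$ gates.
\end{theorem}

\begin{proof}
Otherwise, carry out the construction above and choose $U$ by \cref{lem:avoid}. List the supports of the terms replaced in each plucking, in the order of the construction, followed by the supports of the terms of the output node. Delete the sets that are not contained in $U$. What remains is a schedule of length at most $LB^2\lambda+B\le\ell^{2k+1}/h^{k+5}$. Fix the placement given by \cref{thm:schedule}. The circuit must accept its cyclic input.

Now replay the construction together with the barrier process, performing the steps that belong to each plucking just before that plucking. At any time, call a valuation \emph{admissible} if it gives equal values to linked cells. Call a term $(W,F)$ \emph{valid} if $W\subseteq U$ and $F$ contains every coloring that realizes an admissible valuation on $W$. By \cref{lem:linked}, admissible valuations are smooth, and a valid term stays valid. We claim that every node with value $1$ on the cyclic input has a valid term once its family is complete.

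The claim is clear for the constant $1$. If a transition from $x$ to $y$ on $c$ is present in the cyclic input, then $x$ and $y$ share a strand in the support of its term, and $e(y)=e(x)+1$. The first condition of \cref{def:realize} then says that $z(c)$ maps $z(x)$ onto $z(y)$, so this term is valid.

An OR gate with value $1$ inherits a valid term from one of its inputs. An AND gate with value $1$ has a valid term at each input. The union of their supports lies in $U$, so it is not discarded. By \cref{lem:extend}, a coloring of the union that realizes an admissible valuation restricts to such colorings of the two supports. Hence the combined term is valid.

Suppose next that a plucking replaces a valid term $(W_i,F_i)$ by $(C,F)$. Consider the moment just after the step $W_i$ of this plucking. Let $z'$ realize an admissible valuation $\varphi'$ on $C$. At this moment linking is an equivalence relation on the cells of $W_i$, so $\varphi'$ extends to an admissible valuation $\varphi$ on $W_i$. By \cref{lem:extend}, $z'$ extends to a coloring that realizes $\varphi$. This coloring belongs to $F_i$, and therefore $z'\in F$. Thus $(C,F)$ is valid from this moment on, completing the proof of the claim.

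In particular, the output node has a valid term $(W,F)$. Just after the step $W$ in the last part of the schedule, the initial and final cells are in different equivalence classes of cells of $W$. Some admissible valuation gives them the values $0$ and $1$, and by \cref{lem:extend} some coloring realizes it. This coloring belongs to $F$. All states of $U_0$ have the same phase, so their colors are transported by the same permutation. The colors of the initial cell therefore have an intersection of size $T/2^k$, and those of the final cell have an intersection of size $T/2^k+1$. This contradicts \cref{lem:balanced}.
\end{proof}

\section{Lower Bounds for Binary Automata and Fixed Grammars}
\label{sec:fixed}

Because the alphabet in \cref{thm:large} is small compared to the number of states, it can be encoded in binary at little cost. All of the reductions below only substitute variables and constants for variables, so they add no gates.

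\begin{theorem}
\label{thm:automata}
For every fixed $k\ge2$ and $\varepsilon>0$, any monotone circuit that decides whether $k$ nondeterministic automata with $n$ states over $\{0,1\}$ accept a common word has size $\Omega(n^{2k+1-\varepsilon})$. This holds even for a fixed choice of one initial state and one accepting state in each automaton.
\end{theorem}

\begin{proof}
Choose $m\ge2$ so that
\[
\frac{(2k+1)m-k-6}{m+2}\ge2k+1-\varepsilon,
\]
and let $h=2^b$ be the largest power of two with $h^{m+2}\le n$. Identify the $h$ letters with the binary strings of length $b$. Replace each state $x$ of the large-alphabet problem by states $(x,v)$, one for each binary string $v$ of length less than $b$, identifying $x$ with the state for the empty string. For $|v|<b-1$, always include a transition from $(x,v)$ to $(x,vi)$ on each bit $i$. For $|v|=b-1$, include a transition from $(x,v)$ to $y$ on bit $i$ exactly when the original automaton has a transition from $x$ to $y$ on the letter $vi$. Keep the same initial and accepting states.

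Each new automaton has fewer than $h^{m+2}$ states, and we pad it to $n$ with isolated states. It accepts exactly the encodings of the words accepted by the original automaton. Since $h=\Theta(n^{1/(m+2)})$, the bound follows from \cref{thm:large}.
\end{proof}

\begin{theorem}
\label{thm:cfl}
Let $\mathcal L$ be the Dyck language on two kinds of brackets, or the language generated by $S\to0S0\mid1S1\mid\#$. For every $\varepsilon>0$, any monotone circuit for $\mathcal L$-reachability between two designated vertices of an $n$-vertex graph has size $\Omega(n^{5-\varepsilon})$.
\end{theorem}

\begin{proof}
Take two binary automata as in \cref{thm:automata}, each with $\lfloor(n-1)/2\rfloor$ states. Form a graph from the transitions of the first automaton and the reversed transitions of the second. Add an edge labeled $\#$ from the accepting state of the first to the accepting state of the second. The walks from the first initial state to the second initial state spell exactly the words $u\#v^{\mathrm R}$, where $u$ is accepted by the first automaton and $v^{\mathrm R}$ is the reversal of a word $v$ accepted by the second. The linear grammar generates such a word exactly when $u=v$.

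For the Dyck language, replace the two bits by the two opening brackets in the first automaton, and by the corresponding closing brackets in the second. Replace the edge labeled $\#$ by a two-edge path that spells a matched pair of brackets. The resulting word is balanced exactly when $u=v$. In both cases, padding with isolated vertices and applying \cref{thm:automata} with $k=2$ completes the proof.
\end{proof}

For a semiring, give each labeled edge of the complete directed graph its own variable. Over an absorptive semiring, the provenance of $\mathcal L$-reachability is the sum, over the walks between the designated vertices that spell words of $\mathcal L$, of the products of their variables. A provenance circuit computes this function from the variables and the constants $0$ and $1$~\cite{FanKouRoy-25}.

\begin{corollary}
For either language of \cref{thm:cfl}, and every absorptive semiring with $0\ne1$, the minimum size of a provenance circuit is $n^{5-o(1)}$. The same is true of $(\min,+)$-circuits, even with arbitrary constants, that compute the minimum weight of a walk spelling a word of $\mathcal L$ from edge weights in $[0,+\infty]$.
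\end{corollary}

\begin{proof}
The $O(n^5)$ upper bound was described in the introduction. In an absorptive semiring $1\oplus1=1$, so $\{0,1\}$ is a copy of the Boolean semiring. Restricting the inputs to these two values turns a provenance circuit into a monotone circuit for $\mathcal L$-reachability. In a $(\min,+)$-circuit, replace each value by the bit that says whether it is finite. This turns minimization into OR and addition into AND, and again yields such a circuit. In both cases \cref{thm:cfl} applies for every $\varepsilon>0$.
\end{proof}

\section{Conclusions and Open Problems}

For context-free reachability and for automata intersection, the monotone circuits obtained by unrolling a fixed-point computation have the best possible worst-case exponent. Our lower bounds fall short of the upper bounds by a factor of $n^{o(1)}$. Is the monotone complexity of Dyck reachability $\Theta(n^5)$, or can logarithmic factors be saved?

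We have determined the largest exponent that a context-free language can have, but not the exponent of each language. Which exponents are possible, and which properties of a grammar force the exponent five?

The inputs that we allow may have a quadratic number of edges. For a linear grammar and a fixed host graph with $O(n)$ edges, whose subgraphs are the inputs, unrolling gives a circuit of size $O(n^4)$. Is this optimal for some host graphs?

Finally, our proof relies on monotonicity, and gives no lower bound for circuits with negations. Those circuits can use fast matrix multiplication to reduce the cost of each round. Can they also avoid repeating the rounds, and solve Dyck reachability with a nearly cubic number of gates?

\end{document}
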